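# The πω transition form factor at space-like momenta and the pion pole in ω leptoproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower limits on the space-like πω transition form factor which require no model for leptoproduction. The input is its value at the real-photon point, an envelope of the $e^+e^-\to\omega\pi^0$ data, and the assumption that the two-pion discontinuity does not change sign. The lower limit also uses a ceiling on the slope. The limits are given in closed form and are optimal for this input. They confine the form factor to $0.21$–$0.36\ {\rm GeV}^{-1}$ at $Q^2=2\ {\rm GeV}^2$ and to $0.07$–$0.16\ {\rm GeV}^{-1}$ at $4\ {\rm GeV}^2$, and they exclude a change of sign below $27\ {\rm GeV}^2$. The values which Goloskokov and Kroll obtained from the HERMES data exceed the upper limits by factors of 1.6 to 2.1. Consequences for the strength of the pion pole are discussed.

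## 1 Introductory remarks

Exclusive ω leptoproduction receives a large contribution from unnatural-parity exchange [1]. Goloskokov and Kroll (GK) [2] attributed most of it to the pion pole. From the HERMES spin density matrix elements (SDMEs) they extracted the modulus of the πω transition form factor, $g_{\pi\omega}(Q^2)$, up to $Q^2=4\ {\rm GeV}^2$. Their result has since been used to interpret target asymmetries and further SDME data [3].

That extraction rests on a handbag calculation of the natural-parity cross section and on a parametrization of the pion-nucleon vertex. Its outcome lies well above the QCD estimates [4, 5], and GK left open whether it is the form factor or only an effective parameter.

Much more is known in the time-like region. Dispersive representations [6–9] can be continued to space-like momenta, but the continuation depends on how the inelastic discontinuity is modelled. Ananthanarayan, Caprini and Kubis [10] avoided such a model by means of unitarity bounds, and Caprini [11] strengthened these with integrals over $e^+e^-$ data. These two papers are the closest to the present one. Both take the two-pion discontinuity from a calculation, and both apply their bounds to the decay $\omega\to\pi^0\ell^+\ell^-$. Analogous space-like bounds exist for the charge form factor of the pion [12, 13], whose phase in the elastic region is known.

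Here we show that neither the size nor the shape of the two-pion discontinuity is needed. Together with the measured modulus, its fixed sign suffices to confine $g_{\pi\omega}$ to a narrow band. To our knowledge the inequalities, as well as the resulting space-like limits, are new. The technique of proving an extremal property with a dual kernel is classical [14].

Sect. 2 recalls the pion-pole contribution. The limits are derived in Sect. 3. The time-like input is specified in Sect. 4 and the numerical results follow in Sect. 5. In Sect. 6 we return to leptoproduction, and Sect. 7 contains the summary.

## 2 The pion pole

We follow the conventions of [2]. The photon and the ω carry momenta $q$ and $q'$, with $q^2=-Q^2$ and $t=(q'-q)^2$. The form factor is defined by

$$\langle\omega|j^{\rm el}_\kappa(0)|\pi^0\rangle=e_0\,g_{\pi\omega}(Q^2)\,\epsilon_{\kappa\lambda\rho\sigma}\,q^\lambda\varepsilon_\omega^{*\rho}q'^\sigma. \tag{1}$$

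The radiative width gives $|g_{\pi\omega}(0)|=(2.30\pm0.04)\ {\rm GeV}^{-1}$. We choose the phase of the ω state such that $g_{\pi\omega}(0)>0$. The values extracted in [2] are interpolated by

$$|g^{\rm GK}_{\pi\omega}|=\frac{2.3\ {\rm GeV}^{-1}}{1+Q^2/(2.7\ {\rm GeV})^2+Q^4/(1.2\ {\rm GeV})^4}. \tag{2}$$

One-pion exchange has long been used for this process [15]. We shall need its cross section without an expansion in $1/Q^2$. Contract (1) with a real photon polarization vector $\varepsilon_\gamma$ obeying $\varepsilon_\gamma\cdot q=0$, square, and sum over the ω polarizations. Apart from the factor $e_0^2g_{\pi\omega}^2$, the result is the Gram determinant of $\varepsilon_\gamma$, $q$ and $q'$:

$$-\varepsilon_\gamma^2\,\frac{\Lambda}{4}+Q^2(\varepsilon_\gamma\cdot q')^2,\qquad \Lambda=4\left[(q\cdot q')^2+Q^2m_\omega^2\right]=(Q^2+m_\omega^2+t)^2-4m_\omega^2t. \tag{3}$$

Let $p_\perp$ be the ω momentum transverse to the photon direction. The average of (3) over transverse photons is $\Lambda/4+Q^2p_\perp^2/2$. A longitudinal photon has $\varepsilon_\gamma^2=1$ and

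$$(\varepsilon_\gamma\cdot q')^2-(q\cdot q')^2/Q^2=m_\omega^2+p_\perp^2,$$

so that (3) reduces to $Q^2p_\perp^2$. The nucleon vertex supplies a factor $-t$. Hence

$$\frac{d\sigma^{\rm pole}}{dt}=\frac{\left[e_0\,g_{\pi\omega}\,g_{\pi NN}F_{\pi NN}(t)\right]^2}{4\kappa}\,\frac{-t}{(t-m_\pi^2)^2}\,X,\qquad X=\Lambda+(2+4\varepsilon)\,Q^2p_\perp^2. \tag{4}$$

Here $\kappa$ is the phase-space factor of [2] and $\varepsilon$ is the ratio of the longitudinal and transverse photon fluxes.

The helicity amplitudes printed in [2] lead to (4) with $X$ replaced by

$$X_{\rm GK}=Q^4-2\xi^2(4m^2-t)\,Q^2-4\varepsilon(1-\xi^2)\,Q^2t', \tag{5}$$

where $\xi$ is the skewness, $m$ the nucleon mass, and $t'=t-t_0$ is measured from the forward limit. (We use the amplitudes. The transverse cross section printed after them in [2] is twice what they give.) The main difference between $X$ and $X_{\rm GK}$ is the factor $(1+m_\omega^2/Q^2)^2$, which is sizeable at HERMES.

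## 3 Bounds on the πω transition form factor

Write $G(s)=g_{\pi\omega}(Q^2=-s)$ and introduce

$$s_+=(m_\omega+m_\pi)^2,\qquad k=\sqrt{s_+-s},\qquad k_0=\sqrt{s_+}.$$

We make the following assumptions.

**(i)** $G$ is real analytic in the plane cut along $s\ge4m_\pi^2$. It is continuous up to the rims of the cut and polynomially bounded.

**(ii)** ${\rm Im}\,G(s+i0)$ does not change sign for $4m_\pi^2<s<s_+$.

**(iii)** $|G(s)|\le|E(s)|$ for $s\ge s_+$. The envelope $E$ is a known function of $k$, analytic and free of zeros for ${\rm Re}\,k\ge0$ and positive for real $k\geq0$. Both $E$ and $1/E$ are polynomially bounded, and
$$C=G(0)/E(0)>1.$$

**(iv)** The slope $\lambda=G'(0)/G(0)$ does not exceed $\lambda_{\max}$.

Their physical basis is discussed in Sect. 4. No assumption is made about complex zeros of $G$ or about its phase above $s_+$.

With

$$\lambda_E=\frac{E'(0)}{E(0)},\qquad \zeta=\frac{\sqrt{s_++Q^2}-k_0}{\sqrt{s_++Q^2}+k_0},$$

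assumptions (i)–(iii) imply, for every $Q^2>0$,

$$g_{\pi\omega}(Q^2)\le E(-Q^2)\,\frac{C+\zeta}{1+C\zeta}, \tag{6}$$

and also

$$\lambda\ge\lambda_E+\frac{C-1/C}{4s_+}. \tag{7}$$

If (iv) holds as well, then

$$g_{\pi\omega}(Q^2)\ge E(-Q^2)\,\frac{1+p\zeta}{p+\zeta}\;\frac{y-\zeta}{1-y\zeta}, \tag{8}$$

where

$$y=\frac{2}{\ell+\sqrt{\ell^2+4/C}},\qquad p=\frac yC,\qquad \ell=\frac{4s_+(\lambda_{\max}-\lambda_E)}{C+1}. \tag{9}$$

The right-hand side of (6) has the form of the Schwarz–Pick bound. That bound applies to functions without a cut inside the disc, for which $C\le1$. Here the same expression holds with $C>1$, and the reason is (ii).

### The Cauchy identity

The variable $z=(k_0-k)/(k_0+k)$ maps the plane cut along $s\ge s_+$ onto the unit disc. Its inverse is $s=4s_+z/(1+z)^2$. The point $s=-Q^2$ goes to $z=-\zeta$, and the two-pion cut goes to an interval $[x_\pi,1)$ with $x_\pi=0.024$.

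Regarded as a function of $z$, the ratio $h=G/E$ obeys

$$h(0)=C,\qquad \frac{h'(0)}{h(0)}=4s_+(\lambda-\lambda_E),\qquad |h|\le1\ \text{ on }|z|=1. \tag{10}$$

By the Phragmén–Lindelöf theorem, $h$ is bounded near $z=-1$, the image of infinity. Cauchy's theorem therefore applies to the slit disc. Let $K$ be a real rational function whose only poles in the closed disc are at $0$ and $-\zeta$. Then

$$\sum_{z=0,\,-\zeta}{\rm Res}\,(Kh)=\langle zKh\rangle+\frac1\pi\int_{x_\pi}^1dx\,K(x)\,{\rm Im}\,h(x+i0), \tag{11}$$

where $\langle\cdots\rangle$ denotes the average over the unit circle.

For $K=1/z$ the left-hand side equals $C>1$, whereas $|\langle h\rangle|\le1$. The integral must therefore be positive. Since $E>0$ on the interval, (ii) gives

$${\rm Im}\,h(x+i0)\ge0. \tag{12}$$

### The upper limit

Put $p_+=1/C$ and define

$$h_+(z)=\frac{1-p_+z}{p_+-z},\qquad K_+(z)=-\frac{c_+\,(z-p_+)^2}{z(z+\zeta)(1+\zeta z)},\qquad c_+=\frac{\zeta(1-\zeta^2)}{(\zeta+p_+)^2}. \tag{13}$$

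Then $h_+(0)=C$, and $|h_+|=1$ on the circle. The kernel has residue 1 at $-\zeta$ and is non-positive on $(0,1)$.

For real $a$ and $|z|=1$ one has $(z-a)(1-az)=z|z-a|^2$. On the circle, therefore,

$$zK_+h_+=c_+\frac{|z-p_+|^2}{|z+\zeta|^2}\equiv w_+\ge0.$$

The product $K_+h_+$ is regular at $p_+$. Thus (11) also holds for $h_+$, without the cut integral. We subtract the two identities. The residues at $z=0$ cancel, which leaves

$$h_+(-\zeta)-h(-\zeta)=\Big\langle w_+\Big(1-{\rm Re}\,\frac h{h_+}\Big)\Big\rangle+\frac1\pi\int_{x_\pi}^1dx\,|K_+|\,{\rm Im}\,h. \tag{14}$$

Both terms are non-negative by (10) and (12). This proves (6).

Dividing (14) by $\zeta$ and letting $\zeta\to0$, we obtain $h'(0)\ge h_+'(0)=C\,(C-1/C)$. This is (7).

### The lower limit

The number $y$ in (9) is the positive solution of $1/y-y/C=\ell$. From (7) and (iv) we have $\ell\ge1-1/C$. Hence $0<y\le1$ and $0<p<1$. Define

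$$h_-(z)=\frac{1-pz}{p-z}\,\frac{z+y}{1+yz},\qquad K_-(z)=\frac{c_-\,(z-p)^2(1+yz)^2}{z^2(z+\zeta)(1+\zeta z)},\qquad c_-=\frac{\zeta^2(1-\zeta^2)}{(\zeta+p)^2(1-y\zeta)^2}. \tag{15}$$

Again $|h_-|=1$ on the circle, and $h_-(0)=y/p=C$. Moreover,

$$\frac{h_-'(0)}{h_-(0)}=\frac1p-p+\frac1y-y=(C+1)\,\ell=4s_+(\lambda_{\max}-\lambda_E).$$

The kernel $K_-$ has residue 1 at $-\zeta$, is non-negative on $(0,1)$, and behaves as $c_-p^2/(\zeta z^2)$ at the origin. On the circle,

$$-zK_-h_-=c_-\frac{|z-p|^2\,|z+y|^2}{|z+\zeta|^2}\equiv w_-\ge0.$$

As before, $K_-h_-$ is regular at $p$. Subtracting the identities (11) for $h$ and $h_-$ gives

$$h(-\zeta)-h_-(-\zeta)=\frac{4s_+C\,c_-p^2}{\zeta}\,(\lambda_{\max}-\lambda)+\Big\langle w_-\Big(1-{\rm Re}\,\frac h{h_-}\Big)\Big\rangle+\frac1\pi\int_{x_\pi}^1dx\,K_-\,{\rm Im}\,h. \tag{16}$$

All three terms are non-negative, which proves (8).

### Optimality

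Suppose that $y<1$ and $p>x_\pi$, as will be the case below. The functions $Eh_\pm$ attain (6) and (8) for all $Q^2$ at once. They satisfy (i)–(iv), except that their discontinuity is a positive δ-function.

Averaging the pole position with a narrow, smooth, positive weight makes the discontinuity continuous and preserves $|h|\le1$ on the circle. For $h_+$, the resulting small change of $h(0)$ is undone by shifting $p_+$. For $h_-$, the changes of $h(0)$ and $h'(0)$ are undone by shifting $p$ and $y$. This is possible because $h_-(0)=y/p$ and because, at fixed $y/p$, the slope has a strictly negative derivative in $y$.

Both limits are thus approached arbitrarily closely. The assumptions define a convex set, so every intermediate value occurs too. No narrower interval follows from this input.

Eqs. (14) and (16) also show that (iii) need not hold pointwise. For bounded $h$ it is enough that $\langle w_\pm|h|\rangle\le\langle w_\pm\rangle$.

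## 4 The time-like input

Assumption (i) treats the ω as stable, as does [2]. Three-pion cuts make $G$ slightly complex at space-like $s$ [7, 10], and we neglect this effect. If it is kept, the real parts of (14) and (16) give the same limits for ${\rm Re}\,G$. One then needs ${\rm Re}[{\rm disc}\,G/2i]\ge0$ in place of (ii), and (iii) on both rims.

Below $s_+$, two-pion unitarity gives [7, 10]

$${\rm Im}\,G(s)=\frac{(s/4-m_\pi^2)^{3/2}}{12\pi\sqrt s}\,F_\pi^*(s)\,f_1(s), \tag{17}$$

where $f_1$ is the P wave of $\pi\pi\to\omega\pi$. The two factors share the ππ phase. Assumption (ii) therefore says that $f_1$ has no zero below $s_+$. It is supported by the nearly uniform $\omega\to3\pi$ Dalitz plot [16] at low $s$ and by the ρ resonance above. It is least secure just below $s_+$, and we examine that region in Sect. 5.

Above threshold the modulus is measured through

$$\sigma(e^+e^-\to\omega\pi^0)=\frac{\pi\alpha^2}{6}\Big[\Big(1-\frac{s_+}{s}\Big)\Big(1-\frac{s_-}{s}\Big)\Big]^{3/2}|G(s)|^2. \tag{18}$$

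Here $s_+=0.842\ {\rm GeV}^2$, $s_-=(m_\omega-m_\pi)^2=0.419\ {\rm GeV}^2$, and $\pi\alpha^2/6=10.86\ {\rm nb\,GeV}^2$.

As envelope we choose, in GeV units,

$$E=\frac{10\,(1+k/10)^{1/2}}{(k+0.55)^2\,(k+2)^2}\;\frac{k^2+1.3\,k+1.4}{k^2+0.6\,k+1.4}. \tag{19}$$

All its zeros and singularities have ${\rm Re}\,k<0$. With $u=s-s_+\geq0$, its modulus on the cut is

$$|E|=\frac{10\,(1+u/100)^{1/4}}{(u+0.3025)(u+4)}\left[\frac{(1.4-u)^2+1.69\,u}{(1.4-u)^2+0.36\,u}\right]^{1/2}. \tag{20}$$

The parameters have no dynamical meaning. Any function that lies above the data gives valid limits.

Table 1 compares (20) with representative data. The SND cross sections refer to the $\pi^0\pi^0\gamma$ final state. We divide them by a branching ratio of 8.35%, rather than the 8.88% used in [18], and do not remove vacuum polarization. Both choices increase $|G|$.

**Table 1.** Time-like data and the envelope. Form factors are in GeV⁻¹. The SND errors are statistical. The entries above 2.2 GeV are rounded.

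| $\sqrt s$ [GeV] | σ [nb] | $\lvert G\rvert$ | $\lvert E\rvert$ | Source |
|---|---|---|---|---|
| 0.940 | 0.20 | 7.5 ± 0.9 | 7.30 | SND [17] |
| 0.954 | 0.28 | 6.2 ± 0.6 | 6.80 | SND [17] |
| 0.973 | 0.60 | 6.6 ± 0.4 | 6.22 | SND [17] |
| 1.020 | 0.74 | 4.61 ± 0.06 | 5.16 | SND [17] |
| 1.097 | 1.08 | 3.71 ± 0.12 | 4.09 | SND [18] |
| 1.196 | 1.39 | 3.13 ± 0.08 | 3.38 | SND [18] |
| 1.295 | 1.56 | 2.75 ± 0.06 | 3.04 | SND [18] |
| 1.394 | 1.61 | 2.45 ± 0.07 | 2.81 | SND [18] |
| 1.494 | 1.42 | 2.09 ± 0.04 | 2.38 | SND [18] |
| 1.594 | 0.80 | 1.45 ± 0.05 | 1.81 | SND [18] |
| 1.693 | 0.35 | 0.91 ± 0.05 | 1.32 | SND [18] |
| 1.840 | 0.12 | 0.50 ± 0.06 | 0.86 | SND [18] |
| 2.000 | 0.946 | 0.383 ± 0.015 | 0.574 | BESIII [19] |
| 2.125 | 1.136 | 0.406 ± 0.014 | 0.438 | BESIII [19] |
| 2.396 | 0.35 | 0.21 | 0.265 | BESIII [19] |
| 2.644 | 0.19 | 0.15 | 0.179 | BESIII [19] |
| 3.080 | 0.062 | 0.084 | 0.099 | BESIII [19] |
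| 3.773 | 0.0146 | 0.039 | 0.046 | CLEO [20] |
| 10.58 | 6.0×10⁻⁶ | 7.5×10⁻⁴ | 9.5×10⁻⁴ | Belle [21] |

Two entries near threshold exceed the envelope, each by less than its error. From 1.02 GeV upward the envelope lies at least 7% above every entry.

Between the data of [22], which extend to 4.7 GeV, and the Belle point, (iii) is an interpolation. Beyond the Belle point it is an assumption. The envelope falls there as $s^{-7/4}$, more slowly than the $s^{-2}$ expected in QCD [4].

Pole fits to conversion decays give slopes of $2.22\pm0.05\ {\rm GeV}^{-2}$ [23] and $1.99\pm0.21\ {\rm GeV}^{-2}$ [24]. The dispersive calculation [7] gives about $2.4\ {\rm GeV}^{-2}$. Since a pole fit does not measure the derivative exactly, we adopt a ceiling above all three values, $\lambda_{\max}=2.6\ {\rm GeV}^{-2}$.

## 5 The form factor in the space-like region

Eqs. (19) and (9) yield

$$E(0)=0.7010\ {\rm GeV}^{-1},\quad \lambda_E=1.069\ {\rm GeV}^{-2},\quad C=3.281,\quad y=0.7046,\quad p=0.2147.$$

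The resulting limits are listed in Table 2. They follow strictly from (i)–(iv) and are not confidence intervals.

**Table 2.** The limits (8) and (6), rounded outward, and the interpolation (2). Form factors are in GeV⁻¹.

| $Q^2$ [GeV²] | ζ | $E(-Q^2)$ | Lower limit | Upper limit | GK |
|---|---|---|---|---|---|
| 0.5 | 0.1160 | 0.4484 | 0.89 | 1.11 | 1.93 |
| 1 | 0.1932 | 0.3208 | 0.48 | 0.69 | 1.42 |
| 1.284 | 0.2275 | 0.2735 | 0.36 | 0.55 | 1.17 |
| **2** | 0.2951 | 0.1949 | **0.21** | **0.36** | 0.72 |
| 3 | 0.3623 | 0.1343 | 0.115 | 0.224 | 0.40 |
| **4** | 0.4114 | 0.0996 | **0.071** | **0.157** | 0.248 |
| 6 | 0.4806 | 0.0624 | 0.033 | 0.092 | – |
| 10 | 0.5641 | 0.0324 | 0.010 | 0.044 | – |

The band is narrow because the kernels have double zeros at $\sqrt s=0.78$ and $0.70$ GeV. The unknown discontinuity is thereby suppressed in the ρ region, where it is largest.

For comparison, one may evaluate the unitarity bound of [10] at $Q^2=2\ {\rm GeV}^2$. The outer function in its Eq. (17) equals $0.0082$ there. Neglecting the small subtractions in its Eq. (39), one has $I'\simeq0.064\ {\rm GeV}^{-1}$. Its Eq. (41) then gives a half-width of about $2.4\ {\rm GeV}^{-1}$. The half-width in Table 2 is $0.07\ {\rm GeV}^{-1}$.

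At the three virtualities analysed in [2], namely $1.284$, $2$ and $4\ {\rm GeV}^2$, the interpolation (2) exceeds the upper limit by factors of 2.1, 2.0 and 1.6. The ρ monopole, which gives $0.53\ {\rm GeV}^{-1}$ at $2\ {\rm GeV}^2$, is excluded as well.

On the other hand, the perturbative estimate [4], converted as in [2] to $g_{\pi\omega}\simeq1.2\ {\rm GeV}^3/Q^4$, lies inside the band at $Q^2=2$, 3 and $4\ {\rm GeV}^2$. The discrepancy noted in [2] is thus resolved in favour of the smaller values.

The lower limit is positive for $\zeta<y$. Therefore

$$g_{\pi\omega}(Q^2)>0\qquad\text{for }0\le Q^2<27\ {\rm GeV}^2. \tag{21}$$

A determination of the sign relative to the handbag amplitudes at one $Q^2$, for instance from the target asymmetries [3], consequently holds throughout this range. Finally, (7) gives $\lambda\ge1.95\ {\rm GeV}^{-2}$, without any input from the conversion decay. This is above the vector-dominance value of $1.66\ {\rm GeV}^{-2}$.

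We now vary the input. The numbers refer to $Q^2=2\ {\rm GeV}^2$ unless stated otherwise.

- **Normalization.** The error of $G(0)$ changes the upper limit by less than 1% and the lower one by about 3%.
- **Size of the envelope.** Raising $E$ by 10% raises the upper limit by about 6%. Even multiplying $E$ by $\sqrt{10}$, which allows tenfold cross sections at all energies, gives only $0.63\ {\rm GeV}^{-1}$. This is still below (2).
- **High energies.** Replacing the exponent $1/2$ in (19) by 2 allows $G$ to fall merely as $1/s$ beyond the Belle point. The upper limit becomes $0.43\ {\rm GeV}^{-1}$, and $0.21\ {\rm GeV}^{-1}$ at $4\ {\rm GeV}^2$.
- **Slope.** The upper limit does not depend on $\lambda_{\max}$. For $\lambda_{\max}=2.3$ or $3.0\ {\rm GeV}^{-2}$, the lower limit is $0.26$ or $0.15\ {\rm GeV}^{-1}$.
- **Sign of the discontinuity.** Suppose ${\rm Im}\,G$ drops to $-\delta$ between $\sqrt s=0.85$ GeV and threshold. In that interval $0.45<x<1$, $E>2.6\ {\rm GeV}^{-1}$, $|K_+|<0.22$ and $K_-<0.53$. By (14) and (16), the upper and lower limits move outward by at most $0.003\,\delta$ and $0.007\,\delta$.

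## 6 The strength of the pion pole

Inserting (6) into (4) bounds the pole cross section for any given pion-nucleon vertex. Let $r$ be the ratio of this cross section to the one that follows from the amplitudes and the form factor of [2]. If the same $F_{\pi NN}$ is used in both,

$$r=\left(\frac{g_{\pi\omega}}{g^{\rm GK}_{\pi\omega}}\right)^2\frac{X}{X_{\rm GK}}. \tag{22}$$

We take the HERMES values $W=4.8$ GeV, $t'=-0.08\ {\rm GeV}^2$ and $\varepsilon=0.8$. In the centre-of-mass frame the ω momentum is smaller than the photon momentum, so that $p_\perp^2\le-t'$. This gives the limits in Table 3.

**Table 3.** Limits on the pole cross section relative to [2]. The last column is the smallest pion-nucleon form factor which, combined with (6), restores the strength used there.

| $Q^2$ [GeV²] | $-t$ [GeV²] | Max. $X/X_{\rm GK}$ | Max. $r$ | $F_{\pi NN}$ in [2] | $F_{\pi NN}$ required |
|---|---|---|---|---|---|
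| 1.284 | 0.086 | 2.05 | 0.46 | 0.63 | 0.93 |
| 2 | 0.091 | 1.66 | 0.41 | 0.62 | 0.97 |
| 4 | 0.112 | 1.33 | 0.53 | 0.57 | 0.79 |

The exact kinematics accounts for part of the excess in (2). With the cut-off $\Lambda_N=0.44$ GeV of [2], the pole nevertheless supplies at most about half of the strength attributed to it there.

This does not make pion exchange unimportant. With $\Lambda_N=0.8$ GeV, a value used in studies of $\pi^+$ production [25], the pole can reach about three quarters of that strength at $2\ {\rm GeV}^2$.

If the natural-parity cross section of [2] is correct, the central values thus call for a much harder pion-nucleon vertex, or for unnatural-parity contributions beyond the on-shell pole term. We have not refitted the SDMEs, and Table 3 does not include the uncertainties of the extraction in [2]. Our limits do not decide between these possibilities. A measurement of the absolute ω cross section would remove the dependence on the handbag normalization.

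## 7 Summary

We have derived the closed-form limits (6) and (8) for a form factor whose modulus is bounded above the production threshold and whose discontinuity below it has a fixed sign but is otherwise arbitrary. The limits are optimal for this input.

Applied to the $e^+e^-\to\omega\pi^0$ data, they determine the πω transition form factor as $0.21$–$0.36\ {\rm GeV}^{-1}$ at $Q^2=2\ {\rm GeV}^2$ and $0.071$–$0.157\ {\rm GeV}^{-1}$ at $4\ {\rm GeV}^2$. They also fix its sign relative to the real-photon point up to $27\ {\rm GeV}^2$. Neither generalized parton distributions nor the pion-nucleon vertex enter. The physical assumptions are a stable ω, the fixed sign of the two-pion discontinuity, the validity of the envelope where there are no data and, for the lower limit only, a ceiling on the slope.

Under these assumptions, the quantity extracted in [2] is an effective parameter rather than the on-shell form factor. Future analyses of ω leptoproduction can take the pole residue from Table 2, and use the SDMEs to constrain the pion-nucleon vertex and the remaining unnatural-parity amplitudes.
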